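# Almost orthonormality and affine Hecke algebras of type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Shan, Varagnolo and Vasserot on canonical bases and branching rules for affine Hecke algebras of type D. It does not use the type B theorem. Geometry enters once, to show that the indecomposable projective modules are almost orthonormal.

## Introduction

By Ariki's theorem [A], the simple modules of the affine Hecke algebras of type A are dual to a canonical basis, and the Chevalley generators compute their branching rules. An analogue in type B was conjectured by Enomoto and Kashiwara [EK1]. Enomoto [E] constructed the basis for the highest weight zero, and Varagnolo and Vasserot [VV] proved the conjecture. In type D the conjecture is due to Kashiwara and Miemietz [KM], and it was proved by Shan, Varagnolo and Vasserot [SVV, thm. 3.33].

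The proof in [SVV], the only one we know of, is a reduction to type B by Clifford theory. The type B result has three further ingredients.

- A convolution algebra is computed explicitly in [VV].
- Induction and restriction functors on perverse sheaves are constructed and their structure constants are estimated, following [E], where Fourier transforms are used.
- These estimates are fed into a criterion for crystal bases [EK2, thm. 4.1].

We replace all this by two short arguments. First, a count of graded dimensions identifies the graded algebra of [SVV] with an Ext-algebra. No convolution product is computed and no functor on sheaves is constructed. The decomposition theorem then shows that the indecomposable projective modules are almost orthonormal. Second, the decomposition into $i$-strings is orthogonal, and the crystal basis is obtained by orthogonal projection. The decomposition theorem is the only deep result that we quote, and no result of [E], [EK2], [SVV] or [VV] is used.

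The tools have well-known sources. The Ext-algebra isomorphism is due to [VV], see [SVV, rem. 2.8], and was generalized by Sauter [S]. Comparing graded dimensions is a familiar device for KLR algebras. The use of an inner product to compare canonical and crystal bases goes back to Grojnowski and Lusztig [GL], [L2, part III], and its link with positive gradings is developed by Webster [W]. Proposition 4.3 adapts arguments of Grojnowski and Vazirani [GV], see also [KL, sec. 3.2]. Section 2 follows the method of [L1], [BK], [R]; see [PW] for a more general result in type D. Our contribution is to show that these tools alone prove the whole theorem.

The main result is Theorem 4.8. It is [SVV, thm. 3.33], in the numbering of the arXiv version, with the same hypotheses. In particular, roots of unity are allowed. Two clauses of the printed statement need a correction: the uniqueness in (b) holds in the integral form, and one formula in (c) lacks a twist by the diagram automorphism. Remark 4.9 shows that both corrections are forced.

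Section 1 introduces the graded algebras $R_m$, and Section 2 compares them with the affine Hecke algebras. Section 3 contains the geometric argument. The theorem is proved in Section 4.

## 0. Notation

**0.1. Graded modules.** Let $\mathbf k$ be an algebraically closed field of characteristic $0$. Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\mathcal K=\mathbb Q(v)\subset\mathbb Q((v))$. Let $\mathcal R\subset \mathcal K$ be the ring of functions regular at $v=0$. The bar involution takes $v$ to $v^{-1}$. We write
$$\langle n\rangle=(v^n-v^{-n})/(v-v^{-1}),\qquad \langle n\rangle!=\langle1\rangle\cdots\langle n\rangle .$$
For a graded space $M$ we set $\operatorname{gdim}M=\sum_nv^n\dim M_n$ and $M[1]_n=M_{n-1}$. On Grothendieck groups, $v$ acts as $[1]$. The graded space of all homomorphisms between two graded modules is denoted by $\hom$.

**0.2. The quiver.** Fix $p\in\mathbf k^\times$ with $p^2\ne1$. Fix a set $I\subset\mathbf k^\times\setminus\{1,-1\}$ which is stable under multiplication by $p^{\pm2}$ and under $\theta:i\mapsto i^{-1}$. Thus $\theta$ has no fixed point. For $z\in\mathbf k^\times$ and $i,j\in I$ put
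$$h(z)=\delta_{z,p^2},\qquad d(z)=h(z)+h(z^{-1})-2\delta_{z,1},\qquad i\cdot j=-d(j/i).$$
This is the Cartan datum of the quiver with arrows $p^2i\to i$.

**0.3. Roots and words.** For $m\geqslant1$ let $\Delta$ be the root system of type $\mathrm D_m$, with positive roots $\varkappa_k\pm\varkappa_l$ for $1\leqslant l<k\leqslant m$. If $m\geqslant2$, the simple roots are $\alpha_0=\varkappa_2+\varkappa_1$ and $\alpha_k=\varkappa_{k+1}-\varkappa_k$ for $0<k<m$. Let $W_m$ be the Weyl group, with simple reflections $s_k$. The groups $W_0$, $W_1$ are trivial. Let $\varepsilon_l$ be the sign change of $\varkappa_l$.

A *word* is an element $\mathbf i=(i_1,\dots,i_m)$ of $I^m$. Its *weight* is $\sum_l(i_l+\theta(i_l))\in\mathbb NI$. For $\alpha=\sum a_l\varkappa_l$ set $\mathbf i^\alpha=\prod i_l^{a_l}$. Signed permutations act on words so that $(w\mathbf i)^{w\alpha}=\mathbf i^\alpha$. Put
$$N(w)=\{\alpha>0;\ w\alpha<0\},\qquad d(w,\mathbf i)=\sum_{\alpha\in N(w)}d(\mathbf i^\alpha).$$

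The set $I^0$ consists of two empty words $\emptyset_\pm$. We write $\mathbf ii$ for the concatenation, with the rule $\emptyset_\pm i=(i^{\pm1})$. Let $\gamma$ act on nonempty words as $\varepsilon_1$, and let it exchange $\emptyset_+$ and $\emptyset_-$. Then $\gamma(\mathbf ii)=\gamma(\mathbf i)i$ in all cases.

## 1. The graded algebra $R_m$

**1.1. Definition.** For a root $\alpha$ put $\partial_\alpha(g)=(g-s_\alpha g)/\alpha$. Set $Q_{k,\mathbf i}=0$ if $\mathbf i^{\alpha_k}=1$, and
$$Q_{k,\mathbf i}=\alpha_k^{h(\mathbf i^{\alpha_k})}(-\alpha_k)^{h(\mathbf i^{-\alpha_k})}$$
otherwise. Let $\mathcal O\subset I^m$ be a $W_m$-orbit. The algebra $R_{\mathcal O}$ is generated by its commutative subalgebra
$$\mathbf F=\bigoplus_{\mathbf i\in\mathcal O}\mathbf k[\varkappa_1,\dots,\varkappa_m]1_{\mathbf i},$$
where the $1_{\mathbf i}$ are orthogonal idempotents with sum $1$, and by one element $\sigma_k$ for each simple root. The relations are

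- (a) $\sigma_k1_{\mathbf i}=1_{s_k\mathbf i}\sigma_k$,
- (b) $(\sigma_kg-s_k(g)\sigma_k)1_{\mathbf i}=\delta_{\mathbf i^{\alpha_k},1}\,\partial_{\alpha_k}(g)1_{\mathbf i}$ for each polynomial $g$,
- (c) $\sigma_k^21_{\mathbf i}=Q_{k,\mathbf i}1_{\mathbf i}$,
- (d) $\sigma_k\sigma_l=\sigma_l\sigma_k$ if $\alpha_k$, $\alpha_l$ are orthogonal,
- (e) $(\sigma_k\sigma_l\sigma_k-\sigma_l\sigma_k\sigma_l)1_{\mathbf i}=\delta_{\mathbf i^\beta,1}\,\partial_\beta(Q_{k,\mathbf i})1_{\mathbf i}$ if $k<l$ and $\beta=\alpha_k+\alpha_l$ is a root.

The grading is given by $\deg 1_{\mathbf i}=0$, $\deg\varkappa_l=2$ and $\deg\sigma_k1_{\mathbf i}=d(\mathbf i^{\alpha_k})$. Set $R_m=\bigoplus_{\mathcal O}R_{\mathcal O}$. This is the algebra ${}^\circ\mathbf R_m$ of [SVV], written in terms of roots. We omit the superscript $\circ$ throughout. The algebra $R_0=\mathbf k\oplus\mathbf k$ has two simple modules $\phi_\pm=\mathbf k1_{\emptyset_\pm}$.

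Let $\omega$ be the anti-involution which fixes the generators. Let $\gamma$ be the involution which takes $1_{\mathbf i}$ to $1_{\gamma(\mathbf i)}$ and $\varkappa_1$ to $-\varkappa_1$, exchanges $\sigma_0$ and $\sigma_1$, and fixes the other generators. For $w\in W_m$ choose any reduced expression, and let $\sigma_w$ be the corresponding product of the $\sigma_k$.

**1.2. Proposition.** *The algebra $R_{\mathcal O}$ acts faithfully on $\mathbf F$, with $\mathbf F$ acting by multiplication and*
$$\sigma_k1_{\mathbf i}=\begin{cases}\partial_{\alpha_k}1_{\mathbf i}&\text{if }\mathbf i^{\alpha_k}=1,\\ (-\alpha_k)^{h(\mathbf i^{\alpha_k})}s_k1_{\mathbf i}&\text{otherwise.}\end{cases}\tag{1.1}$$
*The $\sigma_w$ form a basis of $R_{\mathcal O}$ as a left or right $\mathbf F$-module, and*
$$\operatorname{gdim}(1_{\mathbf j}R_{\mathcal O}1_{\mathbf i})=(1-v^2)^{-m}\sum_{w\mathbf i=\mathbf j}v^{d(w,\mathbf i)}.\tag{1.2}$$

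*Proof:* The operators $\sigma_0$, $\sigma_1$ in (1.1) commute, because $\alpha_0$, $\alpha_1$ are orthogonal. Up to conjugation by $\varepsilon_1$, every other relation involves only indices $k,l\geqslant1$. For those indices, (1.1) is the polynomial representation of an ordinary KLR algebra [R, prop. 3.12], [KL, sec. 2.3]. So the relations hold.

By the relations and Matsumoto's theorem, a product of $\sigma_k$'s equals $0$ or some $\sigma_w$, modulo the $\mathbf F$-span of shorter products. Hence the $\sigma_w$ span. The operator $\sigma_w1_{\mathbf i}$ is a combination of elements of $W_m$ with rational coefficients, in which $w$ occurs and all other terms are shorter. Since distinct field automorphisms are linearly independent, these operators are independent over $\mathbf F$. Finally, $\sigma_w1_{\mathbf i}$ has degree $d(w,\mathbf i)$. ∎

**1.3. Simple modules.** By (1.1) the ring $\mathbf F^{W_m}$ is central, and $R_{\mathcal O}$ is finite over it. Let $R_m\text{-}\mathbf{fMod}_0$ be the category of finite dimensional ungraded modules on which the $\varkappa_l$ are nilpotent. Let $B$ be the set of classes of simple objects of these categories, for all $m$.

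These simple objects, and the simple graded modules, are killed by the elements of positive degree of $\mathbf F^{W_m}$. So they are modules over a finite dimensional graded quotient of some $R_{\mathcal O}$, and the usual facts apply, see [KL, sec. 2.5].

- Each orbit carries finitely many elements of $B$.
- Each $b\in B$ has a grading, unique up to shift, and all simple graded modules arise in this way.
- Their projective covers are the indecomposable graded projective modules.
- The top and the socle of a finite dimensional graded module do not change when the grading is forgotten.

**1.4. Induction and restriction.** For $i\in I$ put $1_{m,i}=\sum_{\mathbf i\in I^m}1_{\mathbf ii}$. There is a homomorphism $R_m[\varkappa_{m+1}]\to1_{m,i}R_{m+1}1_{m,i}$ which takes $1_{\mathbf i}$ to $1_{\mathbf ii}$ and is the obvious map on the other generators. It commutes with $\omega$.

Let $D_{m+1}$ be the set of shortest representatives of the cosets $W_m\backslash W_{m+1}$. Proposition 1.2 gives
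$$1_{m,i}R_{m+1}1_{\mathbf j}=\bigoplus R_m[\varkappa_{m+1}]\,1_{\mathbf i}\,\sigma_w,\tag{1.3}$$
where the sum is over the pairs $(w,\mathbf i)\in D_{m+1}\times I^m$ such that $w\mathbf j=\mathbf ii$. We define
$$E_iM=1_{m,i}M,\qquad F_iM=R_{m+1}1_{m,i}\otimes_{R_m[\varkappa_{m+1}]}M.$$
In the first formula $M$ is an $R_{m+1}$-module. In the second it is an $R_m$-module on which $\varkappa_{m+1}$ acts by zero. We set $E_i=0$ on $R_0$-modules. Both functors preserve finite dimensional modules.

## 2. Affine Hecke algebras of type D

**2.1. Definition.** For $m\geqslant2$ the algebra $\mathbf H_m$ is generated by $\mathbf A=\mathbf k[X_1^{\pm1},\dots,X_m^{\pm1}]$ and $T_0,\dots,T_{m-1}$. The $T_k$ satisfy the braid relations of type $\mathrm D_m$ and
$$(T_k-p)(T_k+p^{-1})=0,\qquad T_0X_1^{-1}T_0=X_2,\qquad T_kX_kT_k=X_{k+1}\quad(k>0).$$
Further, $T_k$ commutes with $X_l$ if $s_k$ fixes $\varkappa_l$. We put $\mathbf H_1=\mathbf k[X_1^{\pm1}]$ and $\mathbf H_0=R_0$.

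Recall from [L1, secs. 3, 5] that $\mathbf H_m$ is free over $\mathbf A$ with basis $(T_w)$, and that it embeds in $\operatorname{Frac}(\mathbf A)\rtimes W_m$ by
$$T_k=p+\zeta_k(s_k-1),\qquad\zeta_k=\frac{pY_k-p^{-1}}{Y_k-1}.\tag{2.1}$$
Here $Y_0=X_1^{-1}X_2^{-1}$ and $Y_k=X_kX_{k+1}^{-1}$ for $k>0$.

Let $\mathbf H_m\text{-}\mathbf{fMod}_I$ be the category of finite dimensional modules on which the $X_l$ have eigenvalues in $I$. For an $\mathbf H_{m+1}$-module $M$, let $E_iM$ be the generalized $i^{-1}$-eigenspace of $X_{m+1}$. For an $\mathbf H_m$-module $M$, let $F_iM$ be the module induced from $\mathbf H_m[X_{m+1}^{\pm1}]$, with $X_{m+1}$ acting on $M$ by $i^{-1}$. For $m=0$ we use the convention for the empty words in Section 0.3.

Fix a series $\xi(\varkappa)=1+\varkappa+\cdots$ such that $\xi(\varkappa)\xi(-\varkappa)=1$, for instance the exponential.

**2.2. Proposition.** *The substitution $X_l1_{\mathbf i}=i_l^{-1}\xi(\varkappa_l)1_{\mathbf i}$, together with (1.1) and (2.1), gives an equivalence*
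$$\Psi:R_m\text{-}\mathbf{fMod}_0\to\mathbf H_m\text{-}\mathbf{fMod}_I$$
*which commutes with $E_i$ and $F_i$.*

*Proof:* Both categories split according to the orbits $\mathcal O$. The substitution is $W_m$-equivariant. It identifies $\widehat{\mathbf F}=\bigoplus_{\mathbf i\in\mathcal O}\mathbf k[[\varkappa_1,\dots,\varkappa_m]]1_{\mathbf i}$ with the completion of $\mathbf A$ along the corresponding orbit. Thus the two summands attached to $\mathcal O$ are the categories of finite dimensional modules over $\widehat{\mathbf F}\otimes_{\mathbf F}R_{\mathcal O}$ and $\widehat{\mathbf F}\otimes_{\mathbf A}\mathbf H_m$. By the triangularity of the bases $(\sigma_w)$ and $(T_w)$, both algebras embed in $\operatorname{Frac}(\widehat{\mathbf F})\rtimes W_m$.

We have $Y_k1_{\mathbf i}=\mathbf i^{\alpha_k}(1+u\alpha_k)1_{\mathbf i}$ for a unit $u$. So, up to a unit, $\zeta_k1_{\mathbf i}$ equals $\alpha_k^{-1}1_{\mathbf i}$ if $\mathbf i^{\alpha_k}=1$, and $\alpha_k^{h(\mathbf i^{-\alpha_k})}1_{\mathbf i}$ otherwise. Comparing (1.1) and (2.1) we get
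$$T_k1_{\mathbf i}\in\widehat{\mathbf F}^\times\sigma_k1_{\mathbf i}+\widehat{\mathbf F}1_{\mathbf i}.$$
Hence the two subalgebras are equal.

The formulas are the same in ranks $m$ and $m+1$, so $\Psi$ commutes with $E_i$. On both sides $F_i$ is left adjoint to the functor taking $M$ to the kernel of $X_{m+1}-i^{-1}$, or equivalently of $\varkappa_{m+1}$, on $E_iM$. So $\Psi$ commutes with $F_i$. ∎

## 3. Positivity of the grading

**3.1. Reminder on sheaves.** Let a connected complex linear algebraic group $G$ act on a vector space $\mathfrak e$. Let $\pi:X\to\mathfrak e$ and $\pi':X'\to\mathfrak e$ be projective $G$-maps, with $X$, $X'$ smooth of dimensions $n$, $n'$. Put $\mathcal L=\pi_*\mathbf k[n]$ and $\mathcal L'=\pi'_*\mathbf k[n']$. We use the following facts about the equivariant derived category [BL].

- (a) By base change, $\operatorname{Ext}^r_G(\mathcal L,\mathcal L')$ is isomorphic to the Borel–Moore homology $H^G_{n+n'-r}(X'\times_{\mathfrak e}X)$ as a vector space, see [CG, lem. 8.6.1].
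- (b) The cup product with a class in $H^*_G(X)$ is induced by an element of $\operatorname{Ext}^*_G(\mathcal L,\mathcal L)$. For a $G$-map $q:X\to X'$ over $\mathfrak e$, the maps $q^*$ and $q_*$ in equivariant cohomology are induced by elements of degree $n'-n$ of $\operatorname{Ext}^*_G(\mathcal L',\mathcal L)$ and $\operatorname{Ext}^*_G(\mathcal L,\mathcal L')$. These come from the adjunction map $\mathbf k\to q_*\mathbf k$ and its dual.
- (c) The complex $\mathcal L$ is a finite direct sum of shifts of simple equivariant perverse sheaves. This is the decomposition theorem [BBD, thm. 6.2.5], [BL, sec. 5.3]. For two simple equivariant perverse sheaves we have $\operatorname{gdim}\operatorname{Ext}^*_G(\mathcal C,\mathcal C')\in\delta_{\mathcal C,\mathcal C'}+v\mathbb N[[v]]$.

**3.2. The varieties.** Fix $m\geqslant2$, an orbit $\mathcal O$ and a word $\mathbf o\in\mathcal O$. Let $\mathfrak g$ be the Lie algebra of $SO(2m,\mathbb C)$, and let $T$ be a maximal torus with basic characters $\varkappa_l$. Grade $\mathbb C^{2m}$ by $I$, giving degree $o_l^{\pm1}$ to the line of weight $\pm\varkappa_l$.

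Let $G$ be the group of graded isometries. Since $\theta$ has no fixed point, $G$ is a product of general linear groups. Its roots are the $\alpha$ with $\mathbf o^\alpha=1$, and its Weyl group is the stabilizer of $\mathbf o$ in $W_m$. It acts on
$$\mathfrak e=\bigoplus_{\mathbf o^\alpha=p^2}\mathfrak g_\alpha.$$

For $x\in W_m$ let $\mathfrak b_x\subset\mathfrak g$ be the $T$-stable Borel subalgebra whose roots are the $x\alpha$ with $\alpha<0$. Its stabilizer $G_x$ in $G$ is a Borel subgroup of $G$. Put $\mathfrak e_x=\mathfrak e\cap\mathfrak b_x$. For $\mathbf i\in\mathcal O$ choose $x$ with $x\mathbf i=\mathbf o$, and set
$$\mathcal B_{\mathbf i}=G\cdot\mathfrak b_x,\qquad\widetilde{\mathcal B}_{\mathbf i}=\{(\mathfrak b,y)\in\mathcal B_{\mathbf i}\times\mathfrak e;\ y\in\mathfrak b\}=G\times_{G_x}\mathfrak e_x.$$
These varieties do not depend on $x$. Let $n_{\mathbf i}=\dim\widetilde{\mathcal B}_{\mathbf i}$. Let $\mathcal L_{\mathbf i}$ be the direct image of $\mathbf k[n_{\mathbf i}]$ on $\mathfrak e$, and put $\mathcal L=\bigoplus_{\mathbf i}\mathcal L_{\mathbf i}$.

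We identify $\varkappa_l$ with the first Chern class of the homogeneous line bundle on the flag variety of $\mathfrak g$ whose fiber at $\mathfrak b_x$ has weight $x\varkappa_l$. Then $H^*_G(\widetilde{\mathcal B}_{\mathbf i})=\mathbf k[\varkappa_1,\dots,\varkappa_m]$. So the algebra $\mathbf Z=\operatorname{Ext}^*_G(\mathcal L,\mathcal L)$ acts on $H^*_G(\mathfrak e,\mathcal L)=\mathbf F$.

**3.3. Proposition.** *The graded algebras $R_{\mathcal O}$ and $\mathbf Z$ are isomorphic.*

*Proof:* First, we show that the image of $\mathbf Z$ in $\operatorname{End}(\mathbf F)$ contains $R_{\mathcal O}$ as a graded subalgebra. It contains $\mathbf F$ by 3.1(b). Fix $\mathbf i$, $x$ as above and a simple reflection $s=s_k$. Let $\mathfrak u$ be the nilradical of the parabolic subalgebra $\mathfrak b_x+\mathfrak b_{xs}$, and let $P$ be the stabilizer of this subalgebra in $G$. The variety $Y=G\times_P(\mathfrak e\cap\mathfrak u)$ is smooth, and it is projective over $\mathfrak e$.

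Assume that $\mathbf i^{\alpha_k}=1$. Then $\mathfrak e_x=\mathfrak e\cap\mathfrak u$, and $q:\widetilde{\mathcal B}_{\mathbf i}\to Y$ is a $\mathbb P^1$-bundle with relative tangent class $\alpha_k$. Hence $q^*q_*=\partial_{\alpha_k}$, and this operator has degree $-2$.

Assume that $\mathbf i^{\alpha_k}\ne1$. Then $P=G_x=G_{xs}$. This identifies $\mathcal B_{\mathbf i}$ with $\mathcal B_{s\mathbf i}$, and the identification acts on cohomology by $s$. The variety $Y$ is a subbundle of $\widetilde{\mathcal B}_{\mathbf i}$ of corank $h(\mathbf i^{-\alpha_k})$. It is also a subbundle of $\widetilde{\mathcal B}_{s\mathbf i}$ of corank $h(\mathbf i^{\alpha_k})$, and the quotient has Euler class $(-\alpha_k)^{h(\mathbf i^{\alpha_k})}$. So the restriction to $Y$, followed by the direct image to $\widetilde{\mathcal B}_{s\mathbf i}$, is $(-\alpha_k)^{h(\mathbf i^{\alpha_k})}s$. By 3.1(b) its degree is the sum of the two coranks, which is $d(\mathbf i^{\alpha_k})$.

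In both cases we have obtained the operator (1.1), in the correct degree.

Next, we bound $\mathbf Z$ from above. By the Bruhat decomposition, the $G$-orbits in $\mathcal B_{\mathbf j}\times\mathcal B_{\mathbf i}$ are represented by the pairs $(\mathfrak b_{x'},\mathfrak b_x)$, where $x'=xw^{-1}$ and $w\mathbf i=\mathbf j$. The part of $\widetilde{\mathcal B}_{\mathbf j}\times_{\mathfrak e}\widetilde{\mathcal B}_{\mathbf i}$ above such an orbit is
$$Z_w=G\times_{G_x\cap G_{x'}}(\mathfrak e_x\cap\mathfrak e_{x'}).$$
It is smooth, and $H^*_G(Z_w)=H^*_T(\mathrm{pt})$. The roots of $\mathfrak b_{x'}$ which are not roots of $\mathfrak b_x$ form the set $xN(w)$. Those of $\mathfrak b_x$ which are not roots of $\mathfrak b_{x'}$ form $-xN(w)$. Therefore
$$n_{\mathbf j}-\dim Z_w=\sum_{\alpha\in N(w)}\bigl(h(\mathbf i^{\alpha})-\delta_{\mathbf i^\alpha,1}\bigr),\qquad n_{\mathbf i}-\dim Z_w=\sum_{\alpha\in N(w)}\bigl(h(\mathbf i^{-\alpha})-\delta_{\mathbf i^\alpha,1}\bigr).$$
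The sum of these two numbers is $d(w,\mathbf i)$. By 3.1(a) and the long exact sequences of the stratification we get, coefficientwise,
$$\operatorname{gdim}\operatorname{Ext}^*_G(\mathcal L_{\mathbf i},\mathcal L_{\mathbf j})\leqslant(1-v^2)^{-m}\sum_{w\mathbf i=\mathbf j}v^{d(w,\mathbf i)}.$$

By (1.2) this gives $\operatorname{gdim}\mathbf Z\leqslant\operatorname{gdim}R_{\mathcal O}$. Since a graded quotient of $\mathbf Z$ contains $R_{\mathcal O}$, the three algebras coincide. ∎

**3.4. Corollary.** *For each $m\geqslant 0$ there are representatives $P'_b$ of the indecomposable graded projective $R_m$-modules up to shift, such that*
$$\operatorname{gdim}\hom(P'_b,P'_{b'})\in\delta_{b,b'}+v\mathbb N[[v]].$$

*Proof:* This is clear for $m\leqslant1$. Otherwise fix an orbit and decompose $\mathcal L$ as in 3.1(c). This writes $1\in\mathbf Z$ as a sum of orthogonal idempotents. Let $e$, $e'$ be two of them, with images $\mathcal C[r]$, $\mathcal C'[r']$. Then
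$$\hom(\mathbf Ze[-r],\mathbf Ze'[-r'])=\operatorname{Ext}^*_G(\mathcal C',\mathcal C).$$
So the modules $\mathbf Ze[-r]$ are indecomposable, and two of them are isomorphic exactly when $\mathcal C\simeq\mathcal C'$. Every indecomposable graded projective module is a shift of one of them. ∎

## 4. Global bases and branching rules

**4.1. The operators $e_i$, $f_i$.** Let $\mathbf K$ be the sum over $m$ of the Grothendieck groups of finitely generated graded projective $R_m$-modules. Put $\mathbf V=\mathcal K\otimes_{\mathcal A}\mathbf K$. This space is graded by weights, and its weight spaces are finite dimensional. Let $\mathbf U\subset\mathbf K$ be the $\mathcal A$-span of the modules $R_{\mathbf i}=R_m1_{\mathbf i}$.

For a projective $R_m$-module $P$ of weight $\nu$ set
$$f_iP=R_{m+1}1_{m,i}\otimes_{R_m}P,\qquad e_iP=E_iP/\varkappa_mE_iP,\qquad t_iP=v^{-i\cdot\nu}P^\gamma,$$
where $P^\gamma$ is the twist by $\gamma$, and $e_iP=0$ if $m=0$. By (1.3) these operators preserve $\mathbf K$ and $\mathbf U$, and
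$$f_iR_{\mathbf j}=R_{\mathbf ji},\qquad e_iR_{\mathbf j}=\sum v^{d(w,\mathbf j)}R_{\mathbf i}.\tag{4.1}$$
The sum is over the same pairs $(w,\mathbf i)$ as in (1.3). Write $f_i^{(n)}=f_i^n/\langle n\rangle!$.

The anti-involution $\omega$ gives dualities $M^\flat=\hom(M,\mathbf k)$ on finite dimensional graded modules and $P^\sharp=\hom_{R_m}(P,R_m)$ on projective ones. The latter extends to an antilinear involution of $\mathbf V$. For $P$ projective and $M$ finitely generated put
$$(P:M)=\operatorname{gdim}(P^\omega\otimes_{R_m}M)=\operatorname{gdim}\hom(P^\sharp,M).$$
This pairing is symmetric on projective modules, and $(R_{\mathbf i}:M)=\operatorname{gdim}1_{\mathbf i}M$. The associativity of the tensor product gives
$$(f_iP:M)=(P:E_iM),\qquad(e_iP:M)=(P:F_iM).\tag{4.2}$$

**4.2. Lemma.** *On $\mathbf U$ we have*
$$e_if_j=v^{-i\cdot j}f_je_i+\delta_{i,j}+\delta_{\theta(i),j}\,t_i.\tag{4.3}$$

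*Proof:* Let $\mathbf j\in I^m$ have weight $\nu$, and expand $e_iR_{\mathbf jj}$ by (4.1). For $m=0$ we find $\delta_{i,j}R_{\mathbf j}+\delta_{\theta(i),j}R_{\gamma(\mathbf j)}$, as required. For $m\geqslant1$ we have
$$D_2=\{1,\ \varepsilon_1\varepsilon_2,\ s_1,\ s_0\},\qquad D_{m+1}=\{1,\ \varepsilon_1\varepsilon_{m+1}\}\sqcup s_mD_m\quad(m\geqslant2).$$

The element $1$ contributes $\delta_{i,j}R_{\mathbf j}$. The element $\varepsilon_1\varepsilon_{m+1}$ takes $\mathbf jj$ to $\gamma(\mathbf j)\theta(j)$. Its inversions are the roots $\varkappa_{m+1}\pm\varkappa_l$, so its degree is $-j\cdot\nu$. It contributes $\delta_{\theta(i),j}t_iR_{\mathbf j}$.

Let $m\geqslant2$ and $w\in D_m$. The word $s_mw(\mathbf jj)$ ends with $i$ exactly when $w\mathbf j$ has the form $\mathbf ii$. It is then equal to $\mathbf iji$, and the degree is $d(w,\mathbf j)-i\cdot j$. For $m=1$, the element $s_1$ takes $\emptyset_+ij$ to $\emptyset_+ji$ and $s_0$ takes $\emptyset_-ij$ to $\emptyset_-ji$, both in degree $-i\cdot j$. In either case the remaining terms add up to $v^{-i\cdot j}f_je_iR_{\mathbf j}$. ∎

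In particular $e_if_i=v^{-2}f_ie_i+1$, hence $e_i^nf_i=v^{-2n}f_ie_i^n+v^{1-n}\langle n\rangle e_i^{n-1}$. Put $a_n=v^{-n(n-1)/2}\langle n\rangle!$. By induction we get, for $x\in\mathbf U$ and $r\geqslant n$,
$$e_i^nf_i^rx\in\delta_{n,r}\,a_nx+f_i\mathbf U.\tag{4.4}$$

For $b\in B$ define
$$\varepsilon_i(b)=\max\{n;\ E_i^nb\ne0\},\qquad\tilde E_i(b)=\operatorname{soc}(E_ib),\qquad\tilde F_i(b)=\operatorname{top}(F_ib).$$

**4.3. Proposition.** *(a) Each $b\in B$ has a unique graded lift $L_b$ such that $L_b^\flat\simeq L_b$.*

*(b) For each $i$ there is a bijection $(c,n)\mapsto c_n$ from $\{c\in B;\ \varepsilon_i(c)=0\}\times\mathbb N$ to $B$ such that*
$$\varepsilon_i(c_n)=n,\qquad[E_i^nL_{c_n}]=\langle n\rangle!\,[L_c].$$

*(c) We have $\tilde F_i(c_n)=c_{n+1}$ and $\tilde E_i(c_n)=c_{n-1}$, where $c_{-1}=0$.*

*Proof:* Let $M$ be a simple graded $R_m$-module with $E_iM=0$, and put $N=F_i^nM$. By (4.2) we have $(f_i\mathbf U:M)=0$ and $(x:E_i^rN)=(e_i^nf_i^rx:M)$ for $x\in\mathbf U$. Taking $x=R_{\mathbf i}$ in (4.4) we get
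$$\operatorname{gdim}E_i^nN=a_n\operatorname{gdim}M,\qquad E_i^{n+1}N=0.$$

Let $N'$ be a nonzero quotient of $N$. Since $M$ generates $N$, the space $\hom_{R_m}(M,E_i^nN')$ is nonzero. The elements $\varkappa_{m+1},\dots,\varkappa_{m+n}$ and $\sigma_{m+1},\dots,\sigma_{m+n-1}$ give it an action of the nil Hecke algebra of rank $n$. If $M=\phi_-$, we use their images under $\gamma$ instead. The nil Hecke algebra is a matrix algebra of size $n!$ over its center [KL, sec. 2.2]. Hence $E_i^nN'$ contains a direct sum of $n!$ copies of $M$. Comparing dimensions, we see that $E_i^nN\to E_i^nN'$ is invertible and that all its composition factors are shifts of $M$.

This applies to $\operatorname{top}(N)$ and to each of its simple summands, so $\operatorname{top}(N)$ is simple. Put $M_{(n)}=\operatorname{top}(N)[n(n-1)/2]$. Then
$$E_i^{n+1}M_{(n)}=0,\qquad[E_i^nM_{(n)}]=\langle n\rangle!\,[M].$$
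In particular $M_{(n)}$ determines $n$ and $M$.

Conversely, let $L$ be a simple graded $R_{m+n}$-module with $\varepsilon_i(L)=n$. Choose a simple graded $R_m[\varkappa_{m+1},\dots,\varkappa_{m+n}]$-submodule $M$ of $E_i^nL$. The added variables act on it by zero, and $E_iM=0$. By adjunction $L$ is a quotient of $F_i^nM$. So $L$ is a shift of $M_{(n)}$.

The duality $\flat$ commutes with $E_i$, and $\langle n\rangle!$ is bar invariant. Thus $(M_{(n)})^\flat\simeq(M^\flat)_{(n)}$. A simple module of positive rank has $\varepsilon_i>0$ for some $i$. So selfdual lifts exist by induction on the rank, and they are clearly unique. This proves (a) and (b), with $L_{c_n}=(L_c)_{(n)}$.

Up to shift, $F_iL_{c_n}$ is a nonzero quotient of $F_i^{n+1}L_c$. Hence $\tilde F_i(c_n)=c_{n+1}$.

To compute socles, let $b$ have rank $m+1$ and let $b'\subset E_ib$ be a simple $R_m$-submodule. We claim that $\varkappa_{m+1}$ kills $b'$. The element
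$$z_m=\sum_{\mathbf i\in I^m}\sum_{l=1}^m(\delta_{i_l,i}-\delta_{i_l,\theta(i)})\,\varkappa_l1_{\mathbf i}$$
is $W_m$-invariant and has positive degree. So it kills each simple object of $R_m\text{-}\mathbf{fMod}_0$. For $m>0$ the claim follows, because $z_{m+1}=z_m+\varkappa_{m+1}$ on $E_ib$. For $m=0$ it is obvious. Therefore
$$\operatorname{Hom}_{R_m}(b',E_ib)=\operatorname{Hom}_{R_{m+1}}(F_ib',b)$$
for each simple $b'$. This space has dimension $1$ if $b=\tilde F_i(b')$ and is zero otherwise. This proves (c). ∎

**4.4. The global bases.** Let $P_b$ be the projective cover of $L_b$, and put $P_0=0$. In the notation of [SVV] we have $L_b=G^{\mathrm{up}}(b)$ and $P_b=G^{\mathrm{low}}(b)$. The $P_b$ form an $\mathcal A$-basis of $\mathbf K$.

The dual of $P_b^\omega\otimes_{R_m} L_{b'}$ is $\hom(P_b,L_{b'}^\flat)$. Hence $(P_b:L_{b'})=\delta_{b,b'}$, and so $P_b^\sharp=P_b$. Thus $(x:L_b)$ is the coefficient of $P_b$ in $x\in \mathbf V$. For $M$ finite dimensional, $(P_b:M)$ is the graded multiplicity of $L_b$ in $M$. Since $\gamma$ commutes with $\omega$, we also have $P_b^\gamma=P_{\gamma(b)}$, where $\gamma(b)$ is the twist of $b$.

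**4.5. Corollary.** *(a) The space $f_i^n\mathbf V$ is spanned by the $P_b$ with $\varepsilon_i(b)\geqslant n$.*

*(b) If $\varepsilon_i(c)=0$ then $f_i^{(n)}P_c\in P_{c_n}+f_i^{n+1}\mathbf V$.*

*(c) The $R_{\mathbf i}$ span $\mathbf V$. Hence (4.3) and (4.4) hold on $\mathbf V$, and $\sharp$ commutes with $f_i$.*

*Proof:* Let $\mathbf V_{\geqslant n}$ be the span of the $P_b$ with $\varepsilon_i(b)\geqslant n$. The coefficient of $P_b$ in $f_i^nx$ is $(x:E_i^nL_b)$. Hence $f_i^n\mathbf V\subset\mathbf V_{\geqslant n}$, and Proposition 4.3(b) gives $f_i^{(n)}P_c\in P_{c_n}+\mathbf V_{\geqslant n+1}$. In each rank, a descending induction on $n$ yields (a) and (b).

By (a), each $P_b$ of positive rank lies in some $f_i\mathbf V$. So the $R_{\mathbf i}$ span $\mathbf V$. They are fixed by $\sharp$, and (c) follows. ∎

Define a symmetric bilinear form on $\mathbf V$ by $(P,Q)=(1-v^2)^m(P:Q)$ in rank $m$, distinct ranks being orthogonal. It takes values in $\mathcal K$ by (1.2) and Corollary 4.5(c). By (1.3), the element $\varkappa_m$ acts injectively on $E_iQ$ for each projective $R_m$-module $Q$. So (4.2) gives
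$$(f_ix,y)=(x,e_iy).$$

**4.6. Proposition.** *We have $(P_b,P_{b'})\in\delta_{b,b'}+v\mathcal R$.*

*Proof:* Write $P'_b=P_b[r_b]$ in Corollary 3.4. Since $P_b^\sharp=P_b$, that corollary says that
$$v^{r_{b'}-r_b}(P_b:P_{b'})\in\delta_{b,b'}+v\mathbb N[[v]].$$
This settles the case $b=b'$. If $b\ne b'$, the symmetry of the pairing allows us to assume that $r_{b'}\leqslant r_b$. Then $(P_b:P_{b'})\in v\mathbb N[[v]]$. ∎

**4.7. The modified root operators.** Put $\Lambda=\bigoplus_b\mathcal RP_b$. If $x\in v^r\Lambda\setminus v^{r+1}\Lambda$, then Proposition 4.6 gives
$$(x,x)\in v^{2r}(\mathbb Q_{>0}+v\mathcal R).\tag{4.5}$$
So the form is anisotropic. Further, a sum of pairwise orthogonal vectors lies in $\Lambda$ only if each term does, because the leading coefficients in (4.5) cannot cancel.

By anisotropy, $\mathbf V$ is the orthogonal sum of $f_i\mathbf V$ and $\ker e_i$. For $u,u'\in\ker e_i$, formula (4.4) gives
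$$(f_i^{(n)}u,f_i^{(r)}u')=\delta_{n,r}\frac{a_n}{(\langle n\rangle!)^2}\,(u,u'),\qquad\frac{a_n}{(\langle n\rangle!)^2}\in1+v\mathcal R.\tag{4.6}$$
Hence each $u\in\mathbf V$ has a unique expression $u=\sum_{n\geqslant0}f_i^{(n)}u_n$ with $e_iu_n=0$. Set
$$\tilde{\mathbf e}_i(u)=\sum_{n\geqslant1}f_i^{(n-1)}u_n,\qquad\tilde{\mathbf f}_i(u)=\sum_{n\geqslant0}f_i^{(n+1)}u_n.$$
Let $\mathbf L$ be the $\mathcal R$-span of the vectors $\tilde{\mathbf f}_{i_1}\cdots\tilde{\mathbf f}_{i_l}(\phi_\pm)$, with $l\geqslant0$. We can now prove the main result.

**4.8. Theorem.** *(a) We have $\mathbf L=\bigoplus_{b\in B}\mathcal RP_b$. This lattice is stable under $\tilde{\mathbf e}_i$ and $\tilde{\mathbf f}_i$, and*
$$\tilde{\mathbf e}_i(P_b)\equiv P_{\tilde E_i(b)},\qquad\tilde{\mathbf f}_i(P_b)\equiv P_{\tilde F_i(b)}\qquad\text{mod }v\mathbf L.$$

*(b) The map $b\mapsto P_b$ mod $v\mathbf L$ is a bijection from $B$ onto the set of classes of the vectors $\tilde{\mathbf f}_{i_1}\cdots\tilde{\mathbf f}_{i_l}(\phi_\pm)$ in $\mathbf L/v\mathbf L$. Further, $P_b$ is the only element $x$ of $\mathbb Q\otimes_{\mathbb Z}\mathbf K$ such that $x^\sharp=x$ and $x\equiv P_b$ mod $v\mathbf L$.*

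*(c) Let $E_{i,b,b'},F_{i,b,b'}\in\mathcal A$ be the coefficients of $P_{b'}$ in $e_{\theta(i)}P_b$ and $f_iP_b$ respectively. Then, forgetting the gradings, we have*
$$E_{i,b,\gamma(b')}|_{v=1}=[F_i\Psi L_{b'}:\Psi L_b],\qquad F_{i,b,b'}|_{v=1}=[E_i\Psi L_{b'}:\Psi L_b].$$
*The first number is also the value at $v=1$ of the coefficient of $P_{b'}$ in $e_iP_b$.*

*Proof:* By (4.5) and (4.6), the vector $\sum_nf_i^{(n)}u_n$ lies in $\Lambda$ if and only if each $u_n$ does. So $\tilde{\mathbf e}_i$ and $\tilde{\mathbf f}_i$ preserve $\Lambda$.

Fix $c\in B$ with $\varepsilon_i(c)=0$, and write $P_c=u+f_iy$ with $e_iu=0$. By Corollary 4.5(b), for each $n$ we have
$$P_{c_n}=f_i^{(n)}u+z,\qquad z\in f_i^{n+1}\mathbf V.$$
The two terms are orthogonal by (4.6), so $z\in\Lambda$. By Corollary 4.5(a), the vector $z$ is then an $\mathcal R$-linear combination of basis vectors distinct from $P_{c_n}$. Proposition 4.6 gives
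$$(z,z)=(z,P_{c_n})\in v\mathcal R.$$
Thus $z\in v\Lambda$ by (4.5). We have proved that
$$P_{c_n}\equiv f_i^{(n)}u\quad\text{mod }v\Lambda\qquad\text{for all }n\geqslant0.$$
With Proposition 4.3(c), this gives the two congruences in (a) modulo $v\Lambda$.

In particular $\mathbf L\subset\Lambda$, and
$$\tilde{\mathbf f}_{i_1}\cdots\tilde{\mathbf f}_{i_l}(\phi_\pm)\equiv P_b\quad\text{mod }v\Lambda,\qquad b=\tilde F_{i_1}\cdots\tilde F_{i_l}(\phi_\pm).$$
Each $b\in B$ has this form, by Proposition 4.3 and induction on the rank. Nakayama's lemma, applied in each weight space, gives $\mathbf L=\Lambda$. This proves (a) and the first claim in (b).

If $x$ is as in (b), the coordinates of $x-P_b$ are bar invariant elements of $v\mathbb Q[v]$. So they vanish.

For (c), formula (4.2) reads
$$(f_iP_b:L_{b'})=(P_b:E_iL_{b'}),\qquad(e_iP_b:L_{b'})=(P_b:F_iL_{b'}).$$
The left hand sides are the coefficients of $P_{b'}$ in $f_iP_b$ and $e_iP_b$. By Proposition 2.2, the right hand sides specialize at $v=1$ to the two multiplicities in (c).

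It remains to compare $e_i$ with $e_{\theta(i)}$. We have $\sharp t_i\sharp=t_i^{-1}$, $t_{\theta(i)}=t_i$ and $t_if_j=v^{-(i+\theta(i))\cdot j}f_jt_i$. So, by (4.3), the operators $\sharp e_i\sharp$ and $t_i^{-1}e_{\theta(i)}$ both satisfy the equations
$$D\phi_\pm=0,\qquad Df_j=v^{i\cdot j}f_jD+\delta_{i,j}+\delta_{\theta(i),j}\,t_i^{-1}\quad(j\in I).$$
They are equal by Corollary 4.5(c). Hence $e_{\theta(i)}P_b=t_i(e_iP_b)^\sharp$. At $v=1$, the coefficient of $P_{\gamma(b')}$ in $e_{\theta(i)}P_b$ is therefore that of $P_{b'}$ in $e_iP_b$. ∎

**4.9. Remarks.** (a) In [SVV, thm. 3.33(b)] the uniqueness is stated for $x\in\mathbf V$. An integrality condition is needed, since $(1+\langle2\rangle^{-1})P_b$ is fixed by $\sharp$ and is congruent to $P_b$ modulo $v\mathbf L$.

(b) In [SVV, thm. 3.33(c)] the first formula is printed with $E_{i,b,b'}$ in place of $E_{i,b,\gamma(b')}$. The twist cannot be omitted. Write $I=J\sqcup\theta(J)$. The parity of the number of letters in $J$ is constant on each orbit, so $\mathbf ii$ and $\mathbf i\theta(i)$ lie in different orbits. Hence $F_iL_{b'}$ and $F_{\theta(i)}L_{b'}$ have no common composition factor. It follows that $E_{i,b,b'}=(P_b:F_{\theta(i)}L_{b'})$ vanishes whenever $L_b$ occurs in $F_iL_{b'}$.

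Finally, we check that Theorem 4.8 concerns the module of the Kashiwara–Miemietz conjecture. The algebra ${}^\theta\mathbf B$ is generated by $e_i$, $f_i$ and commuting invertible elements $t_i=t_{\theta(i)}$. Its relations are (4.3), the quantum Serre relations for the $e_i$ and for the $f_i$, and
$$t_ie_jt_i^{-1}=v^{(i+\theta(i))\cdot j}e_j,\qquad t_if_jt_i^{-1}=v^{-(i+\theta(i))\cdot j}f_j.$$
By [KM, prop. 2.2] there is a unique ${}^\theta\mathbf B$-module $V_\theta$ generated by independent vectors $\phi_\pm$ which span $\bigcap_i\ker e_i$ and satisfy $t_i\phi_\pm=\phi_\mp$.

**4.10. Corollary.** *The operators $e_i$, $f_i$, $t_i$ identify $\mathbf V$ with $V_\theta$. The lattice $\mathbf K$ is the $\mathcal A$-span of the vectors $f_{i_1}^{(n_1)}\cdots f_{i_l}^{(n_l)}\phi_\pm$.*

*Proof:* The space $\bigcap_i\ker e_i$ is the orthogonal complement of $\sum_if_i\mathbf V$. So it is spanned by $\phi_\pm$. Only the Serre relations remain to be checked. For a noncommutative polynomial $S$ in the $f_j$, homogeneous of degree $\mu\in\mathbb NI$, iterating (4.3) gives
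$$e_kS=v^{-k\cdot\mu}Se_k+{}_kr(S)+v^{-k\cdot(\mu-\theta(k))}\,r_{\theta(k)}(S)\,t_k.$$
Here ${}_kr$ and $r_k$ are the twisted derivations of the free algebra [L2, 1.2.13], with $v$ replaced by $v^{-1}$. Both kill the Serre elements [L2, sec. 1.4]. For a Serre element $S$ and a weight vector $x$, induction on the rank of $x$ shows that $Sx$ is killed by all $e_k$. Since $Sx$ has positive rank, it is zero. The Serre relations for the $e_i$ follow by adjunction.

For a projective module $P$, the coefficient $(f_i^nP:L_b)=(P:E_i^nL_b)$ is the graded dimension of a module over the nil Hecke algebra of rank $n$. So it is divisible by $\langle n\rangle!$ in $\mathcal A$, and $f_i^{(n)}$ preserves $\mathbf K$. The last claim now follows from Corollary 4.5(a), (b), by induction on the rank and descending induction on $\varepsilon_i$. ∎
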